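# Exact existence range and stable solitons with arbitrarily many peaks in the nonlocal nonlinear system with sine-oscillation response

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solitons of the (1+1)-dimensional nonlocal nonlinear system with the sine-oscillation response are studied rigorously. For a positive Kerr coefficient, solitons with any prescribed number of zeros exist exactly when the degree of nonlocality lies in $(0,\sqrt6/\pi)$. At every point of this range and for every $N\ge2$, there are both an orbitally stable in-phase soliton and a linearly stable out-of-phase soliton with $N$ peaks. For a negative Kerr coefficient, linearly stable $N$-peak solitons exist for all large $N$. The upper thresholds of four and five peaks, found numerically for Hermite-Gaussian-type solitons, are therefore not thresholds of the system.

## I. Introduction

In a nonlocal medium the refractive index at one point responds to the light at other points [1]. Several bright lobes can then bind into one soliton, and the number of lobes that can be held stably depends on the response function. Numerical studies found at most four for the exponential-decay response [2] and for thermal media [3].

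The sine-oscillation response arose in the theory of quadratic solitons [4]. Its solitons have been computed in bounded samples [5] and on the whole line [6,7]; see the review [8]. The closest work is that of Zhong, Dang, Li, Ren and Guo [9], who treated Hermite-Gaussian (HG) type solitons variationally and numerically. For a positive Kerr coefficient they found multi-peak solitons at degrees of nonlocality between about $0.39$ and $0.78$ (variationally, $0.79$). They concluded that stable solitons have at most four peaks for a positive coefficient and five for a negative one. We know of no sharper result, and of no proof of an existence range or of multi-peak stability in this system.

Here we determine the exact range for a positive coefficient, and show that the peak number of stable solitons is unbounded for both signs. The stable solitons are chains of separated lobes, locked together by the undamped oscillation of the index. They are not of HG shape, so the computations of Ref. [9] on the HG branches are not contradicted.

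Several ingredients have precedents. Chang, Cirac and Kimble [10] found that $N$ point particles with the pair potential $\sin|x-x'|$ form a stable lattice of spacing $2\pi-\pi/N$, which is the geometry of our chain for a negative coefficient. Equation (14) adapts Hurwitz's Fourier proof of the isoperimetric inequality. The link between relative phases and the stability of weakly coupled lobes is familiar from discrete solitons [11]. The monotonicity argument in Appendix A is in the spirit of Amick and Toland [12].

Section II gives the model and the results. Section III proves the upper limit of the degree of nonlocality. Section IV constructs the solitons, Sec. V proves their stability, and Sec. VI concludes.

## II. Model

In units where the characteristic length of the medium is 1, the field $q$ and the induced index $n$ obey

$$
iq_z+\tfrac12q_{xx}+nq=0,\qquad n=sR*|q|^2,\qquad R(x)=\tfrac12\sin|x|,\tag{1}
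$$

where $s=\pm1$ is the sign of the Kerr coefficient. Thus $n_{xx}+n=s|q|^2$. Since $R$ and $R'$ are bounded, Eq. (1) is globally well posed in $H^1(\mathbb R)$. It conserves the power $P=\int|q|^2$ and the Hamiltonian $H=\frac12\int(|q_x|^2-n|q|^2)$.

A soliton is a solution $q=u(x)e^{ibz}$ with a real, nonzero $u\in H^1(\mathbb R)$:

$$
\tfrac12u''+nu=bu,\qquad n=sR*\rho,\qquad\rho=u^2.\tag{2}
$$

As in Ref. [9], the generalized degree of nonlocality (GDN) is $\sigma=1/w$, where $w^2$ is twice the variance of the density $\rho/P$.

Perturbations $g+ih$ of $u$ with growth rate $\delta$ satisfy

$$
\delta g=L_-h,\qquad \delta h=-L_+g,\tag{3}
$$

$$
L_-=-\tfrac12\partial_x^2+b-n,\qquad L_+v=L_-v-2su\,R*(uv).
$$

The soliton is *linearly stable* if the whole spectrum of (3) is imaginary. It is *orbitally stable* if solutions of (1) that start sufficiently close to $u$ in $H^1$ stay close, for all $z$, to its translates and phase shifts.

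**Theorem 1.** Let $s=+1$.

(a) Every soliton has $\sigma<\sqrt6/\pi=0.7796\ldots$

(b) For every $N\ge2$ and every $\sigma\in(0,\sqrt6/\pi)$ there are $N$-peak solitons with this GDN, and with arbitrarily large power, of both of the following kinds:

- positive and orbitally stable;
- with exactly $N-1$ zeros and linearly stable.

**Theorem 2.** Let $s=-1$. For every sufficiently large $N$ there is a linearly stable soliton with $N$ nearly Gaussian peaks, spaced by $2\pi-\pi/N$.

In both theorems the peaks are lobes of asymptotically equal central intensity, and the field between and outside them is exponentially small. For $s=+1$ the lobes are flat-topped, and ripples on a lobe are not counted as peaks.

## III. Upper limit of the degree of nonlocality

Let $s=+1$. We may assume that the variance is finite and the centroid is at the origin. The zeros of $u$ are isolated, so

$$
t(x)=\frac\pi P\int_{-\infty}^x\rho-\frac\pi2
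$$

has an inverse $x(t)$ on $(-\pi/2,\pi/2)$. The variance equals $\pi^{-1}\int x(t)^2dt$. Theorem 1(a) thus says that $\int(x^2-t^2)\,dt>0$: a soliton is wider than a uniform beam of length $\pi$.

Put $\varphi(t)=t^2+2-\pi^2/12$ and $m(t)=\int_0^t\varphi$, and define

$$
\mathcal F=\iint|m(t)-m(t')|\cos[x(t)-x(t')]\,dt\,dt'.
$$

We shall prove

$$
-4\int(x^2-t^2)\,dt\le\mathcal F<0.\tag{4}
$$

### A. The right inequality

By (2), $p=\frac12(u'^2-uu'')$ satisfies $p'=n'\rho$, and $p\to0$ at infinity. Multiply by $m(t(x))$, integrate, and use $R'(x)=\frac12\operatorname{sgn}x\cos x$. This gives

$$
\frac{P^2}{4\pi^2}\mathcal F=\int m\,n'\rho\,dx=-\frac\pi P\int\varphi\rho p\,dx.
$$

Two integrations by parts, with $\varphi_{tt}=2$, give

$$
\int\varphi\rho p\,dx=2\int\varphi u^2u'^2dx-\frac{\pi^2}{6P^2}\int u^8dx.
$$

As a function of $t$, $f=|u|^3$ vanishes at $\pm\pi/2$. Wirtinger's inequality $\int f^2dt\le\int f_t^2dt$ reads $(\pi/P)^2\int u^8dx\le9\int u^2u'^2dx$. Since $2\varphi\ge4-\pi^2/6>3/2$, we get $\int\varphi\rho p\,dx>0$. Hence $\mathcal F<0$.

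### B. The left inequality

Define $Z(t)$ by $Z'=e^{ix(t)}$ and the antiperiodic condition $Z(-\pi/2)=-Z(\pi/2)$. From

$$
|m(t)-m(t')|=\tfrac12\int\varphi(\tau)\,[1-\operatorname{sgn}(\tau-t)\operatorname{sgn}(\tau-t')]\,d\tau
$$

and $\int\varphi=2\pi$, we obtain $\mathcal F=4\pi|Z(\pi/2)|^2-2\int\varphi|Z|^2$. This vanishes for $x(t)=t$, where $Z=Z_0=\sin t-i\cos t$.

Let $\nu=2t^2-\pi^2/6+4t\cot t$. On antiperiodic functions consider the form

$$
B(Z)=\int(\nu|Z'|^2-2\varphi|Z|^2)\,dt+4\pi|Z(\pi/2)|^2.
$$

Differentiation shows that $(\nu\sin t)'=2\varphi\cos t$ and $(4t/\sin t-\nu\cos t)'=2\varphi\sin t$. Integration by parts then gives, for real antiperiodic $Y$,

$$
B(\cos t,Y)=0,\qquad B(\sin t,Y)=4\int\frac t{\sin t}Y'\,dt.\tag{5}
$$

Since $|Z'|=|Z_0'|=1$, we have $\mathcal F=B(Z)-B(Z_0)$. Therefore

$$
\mathcal F=B(Z-Z_0)+8\int\frac t{\sin t}(\cos x-\cos t)\,dt.\tag{6}
$$

For $|t|<\pi/2$, the function $x^2+(2t/\sin t)\cos x$ has its global minimum at $x=\pm t$. Indeed, its derivative is $2x[1-(\sin x/x)/(\sin t/t)]$. So the last term of (6) is at least $-4\int(x^2-t^2)$.

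It remains to show that $B\ge0$, which can be checked separately on real even and real odd functions. We use $\nu\ge4-\pi^2/6>0$, which holds because $\nu'=4\cot t\,(1-t\cot t)\ge0$ for $t>0$.

An even antiperiodic $Y$ vanishes at $\pm\pi/2$. By the first identity for $\nu$,

$$
B(Y)=\int\nu\cos^2t\,[(Y/\cos t)']^2dt\ge0.
$$

An odd function can be written as $\lambda\sin t+Y$ with $Y(0)=Y(\pi/2)=0$. By (5), half its $B$-value is

$$
2\pi\ln2\,\lambda^2+8\lambda\int_0^{\pi/2}\frac t{\sin t}Y'\,dt+\int_0^{\pi/2}(\nu Y'^2-2\varphi Y^2)\,dt.
$$

On $(0,\pi/2)$ we have $2\varphi\le4+\pi^2/3$ and $\|Y\|^2\le\|Y'\|^2/4$. The last term is thus at least $(3-\pi^2/4)\|Y'\|^2\ge\frac12\|Y'\|^2$. Since $\int Y'=0$ and $1\le t/\sin t\le\pi/2$, the middle term is at most $(\pi-2)\sqrt{2\pi}\,|\lambda|\,\|Y'\|$ in modulus. The sum is nonnegative because $(\pi-2)^2<2\ln2$.

This proves (4) and Theorem 1(a).

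## IV. Multi-peak solutions

The large parameter is the amplitude $A$ of the index oscillation. A quantity is *negligible* if it is $O(e^{-c\sqrt A})$, and *moderate* if it is $O(e^{CA^{3/8}})$. The letter $M$ denotes moderate bounds, and $\simeq$ denotes equality up to a negligible error.

A negligible quantity times a moderate one is negligible. Errors in quadratic forms are measured in the $H^1$ norm. All potentials are $O(A)$, so a coercivity bound in $L^2$ implies one in $H^1$ with a moderate loss.

### A. Cells and chains

For $0<\alpha<\pi/2$ let

$$
G(y)=\frac{\cos(|y|-s\alpha)}{2\sin\alpha}=sR(y)+\tfrac12\cot\alpha\cos y.
$$

A *cell* is an even positive solution on $J=(-\ell,\ell)$ of

$$
\tfrac12u''+nu=bu,\qquad n=G*u^2,\qquad u(\pm\ell)=0,\tag{7}
$$

extended by zero. Its amplitude is defined by $\int u^2\cos y=2A\sin\alpha$. Then

$$
n=sR*u^2+A\cos\alpha\cos y,\qquad n=A\cos(|y|-s\alpha)\ \text{ for }|y|\ge\ell.\tag{8}
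$$

The second variation of a cell is

$$
Q(v)=\langle L_-v,v\rangle-2\langle uv,G*(uv)\rangle.
$$

Take $N$ cells $u_j$ with a common $A$ and with $\sum\alpha_j=\pi/2$. Put $\tau_j=2(\alpha_1+\dots+\alpha_j)$, $\tau_0=0$ and $\theta_j=\tau_j-\alpha_j$. For an integer $k\ge1$, define the *chain*

$$
u^0(x)=\sum_j\pm u_j(x-x_j),\qquad x_j=s\theta_j+2\pi k(j-1).\tag{9}
$$

The cells used below have disjoint supports. At a point $x=x_j+y$ between cells $j-1$ and $j+1$, a cell $i\ne j$ induces the index

$$
\operatorname{sgn}(j-i)\,\tfrac A2\,[\cos(\xi-\tau_i)-\cos(\xi-\tau_{i-1})],\qquad\xi=\theta_j+sy.
$$

The sum over $i\neq j$ telescopes to $A\cos\alpha_j\cos y$. By (8), the chain therefore solves (2) inside cell $j$, with that cell's constant $b_j$. If the $b_j$ coincide, the only defect is the jump of slope at the ends of the cells.

In the next two lemmas, $P$ is the power of one cell, and subscripts $A$ and $\alpha$ denote partial derivatives in the variables $(A,\alpha)$.

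**Lemma 1** ($s=+1$). Fix $a>0$ and a small $\varepsilon>0$, and let $\ell=\alpha+\varepsilon$. For $\alpha\in[a,\pi/2-a]$ and large $A$ there is a smooth family of cells with the following properties, uniformly in $\alpha$.

(i) As $A\to\infty$, $u^2/A$ tends weakly to the indicator of $[-\alpha,\alpha]$, and $b/A\to1$. Also $c\le P_A\le C$. The first parameter derivatives are moderate. On $\alpha+\varepsilon/2\le|y|\le\alpha+2\varepsilon$ we have $b-n\ge cA$. On the part of this set inside $J$, $u$ and its first parameter derivatives are negligible in $C^2$.

(ii) With $\kappa=1/M$, we have $\langle L_-v,v\rangle\ge\kappa\|v\|^2$ for $v\in H_0^1(J)$ orthogonal to $u$. If also $\int uv\sin y=0$, then $Q(v)\ge\kappa\|v\|^2$.

(iii) The number $W=u(0)/\sqrt b-1+i[n(0)-b]/\sqrt b$ tends to zero, and $1/|W|$ is moderate. With $\Theta=\arg W^2$,

$$
\begin{aligned}
W_\alpha&=-(1+i+o(1))A^{1/4}W,\\
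b-A&=\sqrt A\,|W|^2(\sin\Theta+o(1)),\\
b_\alpha&=-2A^{3/4}|W|^2(\sin\Theta+\cos\Theta+o(1)).
\end{aligned}\tag{10}
$$

(iv) We have $b_AP_\alpha-b_\alpha P_A\simeq2A$ and $|P_\alpha-2b|\le(C\varepsilon^{3/2}+o(1))A^{7/8}|W|$.

The constants in (iv) and in the bounds on $P_A$ do not depend on $\varepsilon$. The proof is given in Appendix A.

For $s=-1$ we take $A=N$ and $\ell=1$. Let $e$ and $E_0$ be the normalized ground state and the lowest eigenvalue of $-\frac12\partial_y^2-A\cos y$ on $J$, with Dirichlet conditions.

**Lemma 2** ($s=-1$). For large $N$ there is a smooth family of cells for $\alpha$ near $\pi/2N$. At $\alpha=\pi/2N$ we have $P=\pi+o(1)$, $\|u/\sqrt P-e\|=O(A^{-1/2})$, and

$$
\omega:=-b-E_0\sim\sqrt{\pi/2}\,A^{-1/4},\qquad P_\alpha\sim2A,\qquad b_\alpha\sim-\sqrt{2/\pi}\,A^{3/4}.\tag{11}
$$

On $|y|\ge1/2$, $u$ and $u_\alpha$ are negligible. Property (ii) holds with $\kappa=c\sqrt A$.

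*Proof.* Write $u=\sqrt P\phi$. By (8), $\phi$ must be the normalized ground state in the potential

$$
V=-A\cos\alpha\cos y+PR*\phi^2,\qquad P=\frac{2A\sin\alpha}{\int\phi^2\cos y}.
$$

This potential differs from $-A\cos y$ by $O(1)$. By the harmonic approximation, the spectral gap is $(1+o(1))\sqrt A$ and $e^2$ is asymptotically proportional to $\exp(-\sqrt Ay^2)$. So the map from $\phi$ to the new ground state is a contraction near $e$, and $\|\phi-e\|=O(A^{-1/2})$.

It follows that $\langle\phi^2,R*\phi^2\rangle\sim(2\pi)^{-1/2}A^{-1/4}$. First-order perturbation theory, whose error is $O(A^{-1/2})$, gives $\omega$.

Differentiating in $\alpha$ gives

$$
\|\phi_\alpha\|\le CA^{-1/2}(1+|P_\alpha|+\|\phi_\alpha\|),\qquad(1+o(1))P_\alpha=2A+O(1+\|\phi_\alpha\|).
$$

Hence $P_\alpha\sim2A$ and $\|\phi_\alpha\|=O(\sqrt A)$. Then

$$
-b_\alpha=\int V_\alpha\phi^2=P_\alpha\langle\phi^2,R*\phi^2\rangle+O(\sqrt A),
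$$

which completes (11). The decay follows from the comparison principle, since $b-n\ge cA$ for $1/4\le|y|\le1$.

Finally, if $v\perp u$ and $\int uv\sin y=0$, then

$$
\Big|\int uve^{iy}\Big|=\Big|\int uv(\cos y-1)\Big|\le CA^{-1/2}\|v\|.
$$

The nonlocal part of $Q$ is therefore $O(\|v\|^2)$, and the spectral gap gives (ii). ∎

We use the following *matched* chains, in which all $b_j$ are equal.

- For $s=-1$, we take $N$ identical cells with $\alpha_j=\pi/2N$, $k=1$, and all signs positive.
- For $s=+1$, we fix $N$ and $k$. We take $\alpha_2=\dots=\alpha_N=\alpha$ in a compact subset of $(0,\pi/2N)$, and $\alpha_1=\pi/2-(N-1)\alpha$. We require

$$
b(A,\alpha)=b(A,\alpha_1).\tag{12}
$$

In the second case, (10) gives $|W(A,\alpha_1)|=o(|W(A,\alpha)|)$. So (12) forces $\cos\Theta(A,\alpha)=\pm1+o(1)$. For $+1$ we take all signs in (9) positive (the *in-phase* chain). For $-1$ we take them alternating (the *out-of-phase* chain). Section IV D shows that (12) can be solved.

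### B. Second variation of a chain

Let $L_\pm$ be formed with a matched chain $u^0$, and let $\mathcal K$ be the span of its $N$ cells.

For $s=-1$, the index outside the chain has empty wells, which are intervals of half-length 1 around its maxima. Each carries a translate of $e$. Let $\mathcal W$ be the closed span of these translates. For $s=+1$ put $\mathcal W=\{0\}$. Finally, let

$$
\mathcal P=\{v\in H^1:\ v\perp\mathcal K,\ v\perp\mathcal W,\ v\perp xu^0\}.
$$

**Lemma 3.** Take $\kappa$ as in Lemma 1 or 2, with $\varepsilon$ sufficiently small for $s=+1$.

(a) $L_-\ge\kappa$ on $(\mathcal K\oplus\mathcal W)^\perp$, and $L_+\ge\kappa$ on $\mathcal P$.

(b) $L_-v\simeq0$ for $v\in\mathcal K$, and $L_\pm v\simeq-\omega v$ for $v\in\mathcal W$.

(c) There is a space $\mathcal T$ of dimension $N-1$, supported in the cells, such that

$$
\{u^0,xu^0\}^\perp=\mathcal P\oplus\mathcal W\oplus\mathcal T.
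$$

The projection of $\mathcal T$ into $\mathcal K$ has a moderate inverse, and $L_+\mathcal T\subset\mathcal K$ up to a negligible error. On $\mathcal T$ we have $L_+\le-1/M$ for the out-of-phase chain, and $L_+\ge1/M$ for the other chains.

*Proof.* Part (b) holds because the slopes at the ends of the cells and wells are negligible.

*Reduction of (a) to the cells.* Each end point $p$ of a cell or well is the centre of an interval of fixed length on which $b-n\ge cA$. Let $\vartheta_p$ be supported in that interval, equal 1 at $p$, and solve $L_-\vartheta_p=0$ on each half. Its slopes at the outer ends are negligible.

Write $v=v^\flat+v^\sharp$ with $v^\sharp=\sum v(p)\vartheta_p$. Integration by parts gives $\langle L_\pm v^\flat,v^\sharp\rangle\simeq0$. Up to negligible errors, $L_\pm\ge cA$ on the functions $v^\sharp$, and they satisfy all the orthogonality conditions. So it suffices to treat functions that vanish at every $p$.

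The part of such a function outside the cells decouples from the rest, and $L_+=L_-$ on it. There $L_-\ge c\sqrt A$ on $\mathcal W^\perp$:

- For $s=+1$, this follows from $b-A=o(\sqrt A)$ and $-\frac12\partial_x^2+A(1-\cos x)\ge c\sqrt A$.
- For $s=-1$, it follows from the spectral gap in each well and from $b-n\ge cA$ elsewhere.

The bound for $L_-$ inside the cells is (ii).

*The form $L_+$ on the cells.* Let $v=\sum\pm v_j(x-x_j)$, with the signs of (9), and put $z_j=\int u_jv_je^{isy}dy$. Then

$$
\begin{gathered}
\langle L_+v,v\rangle=\sum_jQ_j(v_j)+D,\\
D=\sum_j\cot\alpha_j|z_j|^2-2\sum_{i<j}\operatorname{Im}\big(e^{i(\theta_j-\theta_i)}z_j\bar z_i\big).
\end{gathered}\tag{13}
$$

Define a step function on $(0,\pi)$ by $\zeta=z_j/(2\sin\alpha_j)$ on $(\tau_{j-1},\tau_j)$, and expand it as $\zeta=\sum\zeta_\mu e^{2i\mu t}$. Integrating block by block, and then mode by mode, gives

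$$
\begin{aligned}
D&=2\int|\zeta|^2-2\operatorname{Im}\iint_{t>t'}\zeta(t)\overline{\zeta(t')}e^{i(t-t')}\\
&=2\pi\sum_\mu\frac{2\mu}{2\mu+1}|\zeta_\mu|^2\ \ge\ \frac43\int|\zeta-\zeta_0|^2.
\end{aligned}\tag{14}
$$

For $v\in\mathcal P$, write $v_j=\hat v_j+d_ju_j'$ with $\int u_j\hat v_j\sin y=0$. Here $u_j'$ is cut off near $\pm\ell$, at negligible cost. Differentiating (7) shows that $Q_j(u_j',\cdot)\simeq0$. Also $\operatorname{Im}\zeta\simeq-sAd_j/2$ on the $j$th block. So (ii) and (14) give, up to negligible errors,

$$
\langle L_+v,v\rangle\ge\kappa\sum\|\hat v_j\|^2+\tfrac23A^2\sum\alpha_j(d_j-\bar d)^2,\qquad\bar d=\tfrac2\pi\sum\alpha_jd_j.
$$

The condition $v\perp xu^0$ reads $\sum d_jP_j\simeq2\sum\langle\hat v_j,yu_j\rangle$, and it controls $\bar d$. This proves (a) for $s=+1$.

For $s=-1$ we have $\|yu_j\|=O(A^{-1/4})$ and $\|u_j'\|=O(A^{1/4})$. Hence

$$
\|v\|^2\le C\sum\big[\|\hat v_j\|^2+\sqrt A\,(d_j-\bar d)^2\big].
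$$

Since $A^2\alpha_j=\pi A/2$, we obtain (a) with $\kappa=c\sqrt A$.

*Proof of (c).* Vary $A$ and the $\alpha_j$ in (9), keeping $\sum\alpha_j$ and the total power fixed but allowing the $b_j$ to differ. A dot denotes this variation. Add to $\dot u^0$ a translation that makes it orthogonal to $xu^0$. After negligible corrections near the ends of the cells, the resulting vectors $v$ form $\mathcal T$.

Differentiating the equation in cell $j$ gives $L_+v\simeq-\dot b_ju^0$ there. Hence

$$
\langle L_+v,v\rangle\simeq-\tfrac12\sum\dot b_j\dot P_j.
$$

For $s=-1$ we take $\dot A=0$ and $\dot\alpha_j=\dot P_j/P_\alpha$. The form becomes $-(b_\alpha/2P_\alpha)\sum\dot P_j^2$, which is positive by (11).

For $s=+1$, any $\dot P_j$ with zero sum are realized by

$$
\dot\alpha_j=\frac{\dot P_j-P_{j,A}\dot A}{P_{j,\alpha}},\qquad\dot A=\frac{\sum\dot P_j/P_{j,\alpha}}{\sum P_{j,A}/P_{j,\alpha}}.
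$$

The first relation in (iv) gives $P_{j,\alpha}\dot b_j\simeq b_{j,\alpha}\dot P_j+2A\dot A$. Therefore

$$
\sum\dot b_j\dot P_j\simeq\sum\frac{b_{j,\alpha}}{P_{j,\alpha}}\dot P_j^2+2A\,\frac{(\sum\dot P_j/P_{j,\alpha})^2}{\sum P_{j,A}/P_{j,\alpha}}.\tag{15}
$$

Let $W$ and $\Theta$ refer to the narrow cells $j\ge2$. By (10), and because $\sum_{j\ge2}\dot P_j^2\ge|\dot P|^2/N$, the first term of (15) is

$$
-(\cos\Theta+o(1))\,A^{-1/4}|W|^2\sum_{j\ge2}\dot P_j^2.
$$

By (iv) and $\sum\dot P_j=0$, the second term is at most $(C\varepsilon^3+o(1))A^{-1/4}|W|^2|\dot P|^2$. For small $\varepsilon$ the first term dominates. Since $1/|W|$ is moderate, (c) follows. ∎

### C. Exact solitons

By Lemma 3, the form $L_+$ on $\{u^0,xu^0\}^\perp$ is block diagonal up to a negligible error. Each block is definite with a moderate inverse, so the whole form has a moderate inverse.

Consider the equation

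$$
-\tfrac12u''+(\tilde b-sR*u^2)u=\gamma xu^0,\qquad u-u^0\perp u^0,\ xu^0,\tag{16}
$$

for the unknowns $(u,\tilde b,\gamma)$. At $(u^0,b,0)$ its residual is negligible in $H^{-1}$, and its linearization has a moderate inverse. The nonlinear terms are polynomial with moderate bounds. The contraction principle gives a solution with $u\simeq u^0$ in $H^1$ and $\tilde b\simeq b$, depending continuously on the chain.

Multiplying (16) by $u'$ and integrating gives $\gamma\int xu^0u'=0$. The integral is close to $-\frac12\int u^2$, so $\gamma=0$. Thus **$u$ is an exact soliton**.

On each half-line outside the chain, Lemma 3 shows that the Dirichlet spectrum of $L_-$ is at distance at least $1/M$ from zero. The boundary value of $u$ there is negligible. Conjugating $L_-$ by $e^{|x|/M}$, as in the Combes–Thomas argument [13], shows that $e^{|x|/M}u$ is negligible in $L^2$ on these half-lines.

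Hence $xu\simeq xu^0$, and the variance of $u^2$ is continuous along the family. Lemma 3 remains true for the operators formed with $u$, after negligible changes of the subspaces.

### D. Prescribing the degree of nonlocality

Let $s=+1$, and fix $N\ge2$ and $\sigma<\sqrt6/\pi$. The required variance is $V_*=1/(2\sigma^2)>\pi^2/12$.

As $A\to\infty$, the variance of the soliton tends to that of the uniform density on $\bigcup_j[x_j-\alpha_j,x_j+\alpha_j]$. Call this limit $V_k(\alpha)$. It tends to $\pi^2/12$ as $\alpha\to0$, and to infinity as $k\to\infty$.

We can therefore choose two disjoint closed intervals in $(0,\pi/2N)$, each with its own $k$, such that $V_k-V_*$ has opposite signs at the two ends of each. We then fix $a$ and $\varepsilon$.

Take a continuous branch of $\Theta(A,\alpha)$. By (10), $\Theta_\alpha\sim-2A^{1/4}$. For each large $A$, it follows that $|\Theta|\ge cA^{1/4}$ throughout at least one of the two intervals. So on one of them, say $I$, we have $\min_I|\Theta|\to\infty$ along a sequence of values of $A$.

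Given any large $A_1$, there are then $A_2>A_1$ and $\Theta_*\in\pi\mathbb Z$ such that $\Theta(A_1,I)$ and $\Theta(A_2,I)$ lie on opposite sides of $[\Theta_*-1,\Theta_*+1]$. The parity of $\Theta_*/\pi$ can be chosen freely. By (10),

$$
b(A,\alpha)-b(A,\alpha_1)=\sqrt A\,|W|^2(\sin\Theta+o(1)),
$$

which has opposite signs on the two edges of the strip $|\Theta-\Theta_*|\le1$.

The zero set of this function in the strip thus separates the sides $A=A_1$ and $A=A_2$ of the rectangle $[A_1,A_2]\times I$. It therefore contains a connected set joining the two ends of $I$. Along this set the exact soliton varies continuously and its variance crosses $V_*$.

This gives in-phase and out-of-phase solitons with exactly the prescribed GDN, and with power $P\sim\pi A$ as large as we please.

## V. Stability of the multi-peak solitons

By Lemma 3(a,b), $L_-$ has exactly $N$ negligible eigenvalues, and their eigenspace is negligibly close to $\mathcal K$. Zero is one of them, and it is simple. For $s=-1$ there is also spectrum negligibly close to $-\omega$, with spectral subspace negligibly close to $\mathcal W$. The remaining spectrum lies above $\kappa$.

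Write $g=g_0+g_-+g_+$ for the corresponding decomposition, in this order. Let $\mathcal X=\{u,xu\}^\perp$.

Since $L_+-L_-$ is Hilbert–Schmidt, any spectrum of (3) off the imaginary axis consists of eigenvalues. Let $\delta$ be such an eigenvalue. The identities $L_-u=0$, $L_+u'=0$ and $L_-(xu)=-u'$ imply $0\neq g\in\mathcal X$. Eliminating $h$ gives

$$
L_+g+\delta^2L_-^{-1}g\in\mathbb Cu,\qquad\langle L_+g,g\rangle+\delta^2\langle L_-^{-1}g,g\rangle=0.\tag{17}
$$

Both brackets are real. So **either $\delta^2>0$, or both brackets vanish**.

### A. In-phase solitons for $s=+1$

The function $v=\min(u,0)$ satisfies $\langle L_-v,v\rangle=0$. On its support $0\le u^0\le|u-u^0|$, so its projection on $\mathcal K$ is negligible relative to $\|v\|$. Lemma 3(a) forces $v=0$. Hence $u>0$, and $L_-$ is coercive on $u^\perp$.

By Lemma 3, $L_+$ is coercive on $\mathcal X$. The second variation $\langle L_+g,g\rangle+\langle L_-h,h\rangle$ of the conserved quantity $H+bP$ is therefore coercive in $H^1$ at fixed power, transversally to translations and phase shifts. This is the standard sufficient condition for orbital stability [14,15].

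### B. Out-of-phase solitons for $s=+1$

The soliton changes sign at least $N-1$ times, and zero is among the lowest $N$ eigenvalues of $L_-$. By Sturm's theorem, zero is the $N$th eigenvalue and $u$ has exactly $N-1$ zeros. The other $N-1$ negligible eigenvalues are negative.

Suppose both brackets in (17) vanish. Then

$$
|\langle L_-^{-1}g_0,g_0\rangle|=\langle L_-^{-1}g_+,g_+\rangle\le\|g_+\|^2/\kappa.
$$

So $g_0$ is negligible relative to $g$, and $g$ lies in $\mathcal P$ up to a negligible error. Lemma 3(a) gives $\langle L_+g,g\rangle>0$, a contradiction.

Suppose $\delta^2>0$. The form $L_++\delta^2L_-^{-1}$ is positive definite on $\{v\in\mathcal X:v_0=0\}$, which has codimension at most $N-1$ in $\mathcal X$.

It is negative definite on the $(N-1)$-dimensional space $\mathcal T$. Indeed, $L_+<0$ there by Lemma 3(c). Also $L_-^{-1}<0$ there, because $\|v_0\|\ge\|v\|/M$ and the eigenvalues involved are negative and negligible.

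Such a form has no null vector in $\mathcal X$, which contradicts (17). Theorem 1 is proved.

### C. Solitons for $s=-1$

We first show that the negligible eigenvalues of $L_-$ are nonnegative. The argument of Sec. V A, applied on $[x_1,x_N]$, gives $u>0$ there.

A function supported in $x>x_N$ has at most half of its squared norm in $\mathcal K$, and the same holds for $x<x_1$. By Lemma 3, the Dirichlet problems on these two half-lines have no spectrum in $[-\omega/2,0]$.

For $E$ in this interval, let $\psi_E$ be the decaying solution of $L_-\psi=E\psi$ on $x>x_N$ with $\psi_E(x_N)=1$. Put $\beta_+(E)=-\psi_E'(x_N)$, and define $\beta_-$ by reflection at the left end. Then $\beta_\pm'(E)=-2\int\psi_E^2<0$.

An eigenfunction $\Psi$ with eigenvalue $E\in[-\omega/2,0)$ would satisfy

$$
\int_{x_1}^{x_N}\big[\tfrac12\Psi'^2+(b-n)\Psi^2\big]+\tfrac12\beta_+(E)\Psi(x_N)^2+\tfrac12\beta_-(E)\Psi(x_1)^2=E\int_{x_1}^{x_N}\Psi^2<0.
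$$

Replacing $\beta_\pm(E)$ by $\beta_\pm(0)$ can only lower the left side, and it turns that side into $\frac12\int_{x_1}^{x_N}u^2[(\Psi/u)']^2\ge0$. So there is no such eigenvalue, and $\langle L_-^{-1}g_0,g_0\rangle\ge0$.

We now exclude $\delta$ in two cases.

*Case 1: $|\delta^2+\omega^2|\ge\omega^2/2$.* The functions in $\mathcal W$ vanish on the cells, so $L_+-L_-$ is negligible on the negative spectral subspace. Projecting (17) on that subspace shows that $(L_-^2+\delta^2)g_-$ is negligible relative to $g$. Hence so is $(1+|\delta|^2)g_-$.

Lemma 3 then gives $\langle L_+g,g\rangle\ge\|g\|^2/M$. Thus the brackets in (17) do not vanish, and $\delta^2>0$. But then

$$
\delta^2\langle L_-^{-1}g,g\rangle\ge-2\delta^2\|g_-\|^2/\omega\simeq0,
$$

which contradicts (17).

*Case 2: $|\delta^2+\omega^2|<\omega^2/2$.* Here $\delta^2$ is not positive, so both brackets vanish. Projecting (17) on the negligible eigenspace gives $\|L_-^{-1}g_0\|\le M\|g\|$. So both $g_0$ and $\langle L_-^{-1}g_0,g_0\rangle$ are negligible.

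Up to negligible errors, $\langle L_-^{-1}g,g\rangle=0$ now gives $\|g_-\|^2\le(2\omega/\kappa)\|g_+\|^2$. Lemma 3 then yields

$$
\langle L_+g,g\rangle\ge\kappa\|g_+\|^2-2\omega\|g_-\|^2\ge(\kappa-4\omega^2/\kappa)\|g_+\|^2.
$$

This is positive, since $\kappa=c\sqrt A$ and $\omega\to0$. We again have a contradiction, and Theorem 2 is proved.

## VI. Conclusions

Table I compares the results with those of Ref. [9].

**Table I.** Existence range and stable peak numbers.

| | HG-type solitons, numerical [9] | All solitons, proved here |
|---|---|---|
| GDN range with zeros, $s=+1$ | about $(0.39,\,0.78)$ | exactly $(0,\sqrt6/\pi)$, for each number of zeros |
| Stable peak numbers, $s=+1$ | at most 4 | every $N\ge2$, at every admissible GDN |
| Stable peak numbers, $s=-1$ | at most 5 | every sufficiently large $N$ |

The upper limit $\sqrt6/\pi$ is the GDN of a uniform beam filling half a period of the response. It holds for all solitons, including the HG type, and it agrees with the numerical value $0.78$.

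We have not determined the stability thresholds within the HG family, the full GDN range for $s=-1$, or an explicit value of "sufficiently large" in Theorem 2. Nonlinear stability is proved for the in-phase solitons with $s=+1$. For the other two families, stability is proved in the linear sense used in Ref. [9].

## Appendix A. Proof of Lemma 1

**1. Convexity.** Let $f$ be supported in $J$ with $\int f=\int f\sin y=0$, and put $F=\int_{-\ell}^yf$. Since $G''+G$ is the Dirac delta,

$$
-\langle f,G*f\rangle=\|F\|^2-\langle F,G*F\rangle\ge c\|F\|^2.\tag{A1}
$$

To see the inequality, first take $\varepsilon=0$. Then $G$ is the $2\alpha$-periodic Green's function, with eigenvalues $[1-(\pi\mu/\alpha)^2]^{-1}$ for $\mu\in\mathbb Z$. So the form is at least $\|F-\text{mean}\,F\|^2$, and the condition $\int F\cos y=0$ controls the mean. Enlarging the interval changes the operator and the constraint by $O(\sqrt\varepsilon)$, so (A1) persists for small $\varepsilon$.

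Minimize $\mathcal E=\frac12\int u'^2-\frac12\langle\rho,G*\rho\rangle$ over even $u\in H_0^1(J)$ of power $P$. By (A1), $\mathcal E$ is strictly convex in $\rho$. So there is a unique positive minimizer, and it is a cell.

For even $v\perp u$, (A1) gives $Q(v)\ge\langle L_-v,v\rangle>0$. The implicit function theorem then gives smooth dependence on $(P,\alpha)$.

**2. Shape and spectral gap.** Let $r=P/2\alpha$, $\rho_0=r\mathbf 1_{[-\alpha,\alpha]}$ and $f=\rho-\rho_0$. The index $n_0=G*\rho_0$ equals $r$ for $|y|\le\alpha$ and $r\cos(|y|-\alpha)$ outside. We have

$$
\mathcal E+\tfrac12rP=\tfrac12\int u'^2+\int(r-n_0)\rho-\tfrac12\langle f,G*f\rangle.
$$

All three terms on the right are nonnegative. Smoothing the edges of $\rho_0$ over a length $r^{-1/4}$ gives a trial function for which they are $O(r^{5/4})$. So they are $O(r^{5/4})$ for the minimizer, and $\|F\|=O(r^{5/8})$.

Use $n-n_0=G'*F$, $(n-n_0)'=F-G*F$ and $bP=\int n\rho-\frac12\int u'^2$. These give

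$$
\|u'\|+\|n-n_0\|_\infty+\|(n-n_0)'\|_{L^2(J)}+|A-r|+|b-r|=O(r^{5/8}).\tag{A2}
$$

This proves the weak limit and the barrier bound in (i). The comparison principle gives the decay of $u$ in the barrier.

For $\alpha+A^{-1/8}\le y\le\ell$ we have $b>n$, so $u$ is decreasing there. For $|y|\le\alpha+2A^{-1/8}$ we have $|b-n|\le CA^{3/4}$. The Riccati equation for $u'/u$ and the positivity of $u$ then force $|u'/u|\le CA^{3/8}$ on $|y|\le\alpha+A^{-1/8}$.

Hence $\rho(y)\le M\rho(y')$ whenever $0\le y'\le y$. By the Cauchy–Schwarz inequality,

$$
\int\rho\,[\chi-\chi(0)]^2\le M\int\rho\chi'^2=2M\langle L_-(u\chi),u\chi\rangle.
$$

Together with (A1), this proves (ii). The parameter derivatives are therefore moderate. They solve the differentiated equation, so they too decay in the barrier.

**3. Change of parameter.** At fixed $\alpha$, write $\partial_Pu=u/2P+v$ with $v\perp u$, and now let $f=uv$. The relation $Q(\partial_Pu,v)=0$ gives $Q(v)=-P^{-1}\int n'F$. By (A1) and (A2), $\|F\|\le C\varepsilon^{3/2}+o(1)$. Thus

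$$
\partial_PA=\frac AP+\frac1{\sin\alpha}\int f\cos y=\frac1{2\alpha}+O(\varepsilon^{3/2})+o(1).
$$

So $(A,\alpha)$ are valid parameters and $c\le P_A\le C$. This completes (i).

The minimum energy satisfies $d\mathcal E=[A^2-u'(\ell)^2]\,d\alpha-b\,dP$, where $u'(\ell)^2$ comes from moving the ends of $J$. Equality of the mixed derivatives gives the first relation in (iv).

**4. Flatness at the centre.** Put $U=n-b$, $\xi=b^{1/4}y$, $\hat u=u/\sqrt b$ and $\hat U=U/\sqrt b$. Then

$$
\hat u_{\xi\xi}=-2\hat U\hat u,\qquad\hat U_{\xi\xi}=\hat u^2-1-b^{-1/2}\hat U.\tag{A3}
$$

By (A2), $\int(\hat u_\xi^2+\hat U_\xi^2)\,d\xi$ is bounded over $0<y<a$, a range whose $\xi$-length tends to infinity. On some unit $\xi$-interval this integral therefore tends to zero. Testing (A3) against a bump function there, and using $U/b\to0$, gives $\hat u\to1$ and $\hat U\to0$ on that interval.

The function $\Phi=\frac12(\hat u^2-1)-\ln\hat u+\hat U^2\ge0$ satisfies

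$$
b\,\Phi_{yy}=u'^2(1+b/\rho)+2U'^2-2U^2\ge-2b\,\Phi.
$$

Since $\Phi$ is even, $\Phi(y)\ge\Phi(0)\cos(\sqrt2y)$ for $0\le y\le a<1$. Hence $\Phi(0)\to0$, that is, $W\to0$.

Gronwall's inequality for (A3) shows that $(\hat u,\hat U)\to(1,0)$ on bounded $\xi$-intervals. Together with $u(\ell)=0$, it also gives $|W|\ge e^{-CA^{1/4}}$.

The quantity $\frac12u'^2+U\rho-\frac12(n'^2+n^2)$ is constant in $y$. Comparing its values at $0$ and $\ell$ gives

$$
\tfrac12(b^2-A^2)=U(0)[\rho(0)-b]-\tfrac12U(0)^2-\tfrac12u'(\ell)^2.\tag{A4}
$$

This proves the second formula in (10).

**5. Rotation of $W$.** On $[0,\ell]$ define $\chi=(u_\alpha+u')/u$ and $\psi=U_\alpha+U'$. They satisfy

$$
(\rho\chi')'=-2\rho\psi,\qquad\psi''+\psi+b_\alpha=2\rho\chi.\tag{A5}
$$

Since $\ell=\alpha+\varepsilon$, the function $\chi$ is regular at $\ell$. By (8), $\psi(\ell)=-b_\alpha$ and $\psi'(\ell)=0$. Put $\psi_1=\psi+b_\alpha$. Poincaré's inequality, with $\ell\le\pi/2-a/2$, gives

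$$
\begin{aligned}
-(\rho\chi\chi'+\psi\psi')(y)&=\int_y^\ell(\rho\chi'^2+\psi_1'^2-\psi_1^2+b_\alpha\psi_1)\\
&\ge c\int_y^\ell\psi'^2-Cb_\alpha^2.
\end{aligned}\tag{A6}
$$

Let $\Omega(\xi)=b^{-1/4}\chi+ib^{-3/4}\psi$ and $S=|\Omega(0)|+|W|$. Evenness of the cell gives $\Omega_\xi(0)=2iW+o(|W|)$. Differentiating (A4) gives

$$
b_\alpha=2b^{3/4}\big[\operatorname{Im}(W\Omega(0))+o(|W|S)\big].\tag{A7}
$$

Along any sequence $A\to\infty$, Eq. (A5) shows that a subsequence of $\Omega/S$ converges in $C^1_{\rm loc}$ to a solution of $\Omega_{\xi\xi}=2i\Omega$. By (A6) and (A7), the modulus of the limit is nonincreasing on $[0,\infty)$. The limit is therefore a multiple of $e^{-(1+i)\xi}$.

It follows that $\Omega(0)=-(1+i+o(1))W$. Since $W_\alpha=b^{1/4}[\Omega(0)+o(S)]$, we obtain the first formula in (10). The third follows from (A7).

**6. Variation of the power.** At the centre, $\psi'(0)=\rho(0)-n(0)$ and $\chi'(0)=-2U(0)$. Integrating the two equations (A5) gives

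$$
P_\alpha=2b+2U(0)+2\int_0^\ell\psi_1,\qquad\int_0^\ell\rho\psi_1=-\rho(0)U(0)+\tfrac12b_\alpha P.
$$

Here $U(0)=O(A^{1/2}|W|)$ and $b_\alpha=O(A^{3/4}|W|^2)$. Equation (A6) at $y=0$ gives $\|\psi'\|\le CA^{7/8}|W|$.

Let $\Gamma(y)=\int_0^y(1-\rho/r)$. By Step 2, $\|\Gamma\|_{L^2(0,\ell)}\le\varepsilon^{3/2}+o(1)$. Hence

$$
\Big|\int_0^\ell\psi_1\Big|=\Big|\frac1r\int_0^\ell\rho\psi_1-\int_0^\ell\Gamma\psi'\Big|\le(C\varepsilon^{3/2}+o(1))A^{7/8}|W|.
$$

This proves the second relation in (iv). ∎

## References

[1] A. W. Snyder and D. J. Mitchell, Science **276**, 1538 (1997).

[2] Z. Xu, Y. V. Kartashov, and L. Torner, Opt. Lett. **30**, 3171 (2005).

[3] L. Dong and F. Ye, Phys. Rev. A **81**, 013815 (2010).

[4] N. I. Nikolov, D. Neshev, O. Bang, and W. Z. Krolikowski, Phys. Rev. E **68**, 036614 (2003).

[5] J. Wang, Y. Li, Q. Guo, and W. Hu, Opt. Lett. **39**, 405 (2014).

[6] G. Liang, W. Hong, and Q. Guo, Opt. Express **24**, 28790 (2016).

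[7] G. Liang et al., Phys. Rev. A **99**, 063808 (2019).

[8] G. Liang et al., Unique features of nonlocally nonlinear systems with oscillatory responses, Appl. Sci. **12**, 2386 (2022).

[9] L. Zhong, D. Dang, W. Li, Z. Ren, and Q. Guo, Multi-peak solitons in nonlocal nonlinear system with sine-oscillation response, arXiv:2107.03637 (2021).

[10] D. E. Chang, J. I. Cirac, and H. J. Kimble, Self-organization of atoms along a nanophotonic waveguide, Phys. Rev. Lett. **110**, 113606 (2013).

[11] D. E. Pelinovsky, P. G. Kevrekidis, and D. J. Frantzeskakis, Physica D **212**, 1 (2005).

[12] C. J. Amick and J. F. Toland, Eur. J. Appl. Math. **3**, 97 (1992).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).

[15] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987).
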